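\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\fp}{\mathfrak p}
\newcommand{\kk}{\mathbf k}
\newcommand{\leg}[2]{\left(\frac{#1}{#2}\right)}
\newcommand{\Dc}{\Delta_{\mathrm{cyc}}}

\begin{document}
\title{Short proofs of the transfer relations in the\\
essentially tame local Langlands correspondence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Tam connected the essentially tame local Langlands correspondence for $\GL_n$
with twisted endoscopy through two theorems, each proved by a long case
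analysis. We give short proofs of both.
\begin{enumerate}[(i)]
\item With Whittaker normalizations, the character identity of automorphic
induction is the spectral transfer identity. We prove this for all cyclic
extensions, by expressing an $\epsilon$-factor as an integral of the twisted
character over companion matrices.
\item The rectifier of Bushnell and Henniart is a product of explicit
$\chi$-data. We write these data in closed form and reduce the product formula
to the sign of a Frobenius permutation.
\end{enumerate}
\end{abstract}

\section{Introduction}

\subsection{Historical background}

Throughout, $F$ is a non-Archimedean local field of arbitrary characteristic.
Its residue field $\kk_F$ has order $q$, a power of $p$, and $G=\GL_n(F)$. An
admissible character $\xi$ of a tame extension $E/F$ of degree $n$ gives an
irreducible representation $\Ind_{E/F}\,\xi$ of the Weil group $W_F$. It also
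gives a compactly induced supercuspidal representation $\pi_\xi$ of $G$
\cite{Howe,BK,BH1}. The Langlands correspondence does not match these two.
Bushnell and Henniart \cite{BH1,BH2,BH3} showed that it sends
$\Ind_{E/F}\,\xi$ to $\pi_{\mu\xi}$, where $\mu={}_F\mu_\xi$ is a tame
character depending only on $\xi|_{U_E^1}$, the \emph{rectifier}. They computed
it along a tower of subfields, using the character identity of automorphic
induction.

That identity, due to Henniart and Herb \cite{HH}, involves an undetermined
constant. Henniart and Lemaire \cite{HL10} showed that Whittaker normalization
makes the constant independent of the representation, and the theory of
Kottwitz and Shelstad \cite{KS} predicts its value. Hiraga and Ichino \cite{HI}
confirmed the prediction in characteristic zero, by a global reduction to
tamely ramified tori. Tam \cite{Tam} confirmed it locally for three types of
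tame extension, by computing every factor. In the same work he expressed the
rectifier through the $\chi$-data of Langlands and Shelstad \cite{LS}. This
second result was published in \cite{Tam16}. Oi and Tokimoto \cite{OT} take it
as an input when they show that Kaletha's correspondence for $\GL_n$ is the
usual one.

\subsection{Main results}

\subsubsection{The first result}

Let $K/F$ be cyclic of degree $d>1$, and let $\kappa$ be a character of
$F^\times$ with kernel $N_{K/F}K^\times$. We also write $\kappa$ for
$\kappa\circ\det$. Put $n=md$ and embed $H=\GL_m(K)$ in $G$ by an $F$-basis of
$K^m$. Let $\rho$ be an irreducible supercuspidal representation of $H$ with
$d$ distinct Galois conjugates. Its automorphic induction $\pi$ is
supercuspidal and satisfies $\kappa\pi\cong\pi$.

Fix a non-trivial character $\psi$ of $F$ and put $\psi_K=\psi\circ\tr_{K/F}$.
Realize $\pi$ in its Whittaker model for the character
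$u\mapsto\psi(\sum u_{i,i+1})$ of the upper unitriangular group $\mathcal U$.
The normalized intertwining operator is $(\Psi W)(x)=\kappa(x)W(x)$, and the
twisted character $\Theta^\kappa_\pi$ is the distribution
$f\mapsto\tr(\Psi\pi(f))$. Transfer factors are taken for the standard
splitting of $\GL_n$ and the embedding ${}^LH\to{}^LG$ by block permutation
matrices. The normalizing factor $\epsilon_L(V_{G/H})$ of \cite[5.3]{KS} is
$\lambda^{-m}$, where $\lambda=\lambda_{K/F}(\psi)$ is the Langlands constant.

\begin{thm}\label{A}
For every $\gamma\in H$ that is elliptic regular in $G$,
\[
\Theta^\kappa_\pi(\gamma)=\lambda^{-m}\,\Delta_{\mathrm{I,II,III}}(\gamma)\,
\Delta_{\mathrm{IV}}(\gamma)^{-1}
\sum_{\sigma\in\mathrm{Gal}(K/F)}\Theta_{\rho^\sigma}(\gamma).
\]
\end{thm}

This contains \cite[Theorem 8.5]{Tam}, and no tameness is assumed. The idea is
to integrate the character identity rather than evaluate it at a chosen point.
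The integral of $\Theta^\kappa_\pi(C^{-1})\psi(\tr C)$ over companion matrices
$C$ is essentially the $\epsilon$-factor of $\pi$. On these matrices
$\Delta_{\mathrm{I,II,III}}$ is constant and $\Delta_{\mathrm{IV}}$ is a
Jacobian. So the other side integrates to the $\epsilon$-factor of $\rho$, and
the unknown constant is read off from the inductivity of $\epsilon$-factors. We
use no types, and we never evaluate $\lambda$ or a character.

\subsubsection{The second result}

Let $T=\mathrm{Res}_{E/F}\mathbb G_m$. The Galois orbits of its roots in
$\GL_n$ are indexed by the non-trivial double cosets $[g]$ of $W_E$ in $W_F$.

\begin{thm}\label{B}
Each admissible character $\xi$ determines explicit tamely ramified
$\chi$-data $\{\chi_{g,\xi}\}$ such that
\[
{}_F\mu_\xi=\prod_{[g]}\chi_{g,\xi}|_{E^\times}.
\]
The Langlands parameter of $\pi_\xi$ is the composition of the parameter
$\tilde\xi:W_F\to{}^LT$ of $\xi$ with the admissible embedding
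${}^LT\to{}^LG$ defined by $\{\chi_{g,\xi}^{-1}\}$.
\end{thm}

The version with all values prescribed, which is \cite[Theorem 9.1]{Tam}, is
Theorem \ref{main} below. Like Tam, we start from the formulae of Bushnell and
Henniart. Tam prescribes values on subgroups and checks in each case that they
extend to a character. We define the characters by a formula for which the
$\chi$-data conditions are evident. The product formula then amounts to
counting Frobenius orbits modulo $2$.

\subsection{Outline of the article}

Sections \ref{setup}--\ref{modules} fix notation, state the results that we
quote, and prove the preliminary lemmas. The two theorems are proved in
sections \ref{compare} and \ref{rect}. No result proved in \cite{Tam},
\cite{Tam16} or \cite{HI} is assumed.

Several ingredients have earlier sources. Proposition \ref{embed} and Lemmas
\ref{roots} and \ref{tvalues} are results of \cite{Tam} that we reprove.
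Trivializing the splitting invariant by a Vandermonde matrix is an idea of
\cite{HI}, also used in \cite{Tam}. Proposition \ref{factor} is a group
analogue of Kottwitz's theorem on the Kostant section \cite{Ko}. The test
vectors of Lemma \ref{vector} go back to Howe and Rodier \cite{Ro}. We know no
reference for Proposition \ref{epsilon}; over finite fields, related formulae
appear in \cite{CS}. The quadratic characters in our $\chi$-data are those of
G\'erardin \cite{Ge} and DeBacker--Spice \cite{DS}, and their relation to
Tam's data was found in \cite{OT}.

\section{Basic setup}\label{setup}

\subsection{Root systems}

Let $E$ be an extension of degree $n$ inside a separable closure of $F$. Let
$X$ be the set of its $F$-embeddings, with the inclusion written as $1$. The
roots of $T$ are the pairs $(i,k)$ of distinct elements of $X$, taking
$t\in E^\times$ to $i(t)/k(t)$. Through $g\mapsto(1,g)$, the $W_E$-orbits
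$[g]$ in $X-\{1\}$ index the $W_F$-orbits of roots. The orbit of $(g,1)$ has
index $[g^{-1}]$. The root $(1,g)$ is defined over $E_g=E\cdot g(E)$. We say
that $g$ is \emph{symmetric} when $[g]=[g^{-1}]$. Then $g$ extends to an
involution $\tau$ of $E_g$, with fixed field $E_{\pm g}$.

A set of \emph{$\chi$-data} attaches to each root $\alpha$ a character
$\chi_\alpha$ of its field of definition, with $\chi_{-\alpha}=\chi_\alpha^{-1}$
and $\chi_{w\alpha}=\chi_\alpha\circ w^{-1}$. Write $\chi_g=\chi_{(1,g)}$. For
symmetric $g$, one also requires that $\chi_g$ restrict to the quadratic
character of $E_{\pm g}^\times$ attached to $E_g$. Subject to this, $\chi_g$
may be chosen freely for one $g$ in each class $\{[g],[g^{-1}]\}$. For
asymmetric $g$,
\begin{equation}\label{pair}
\chi_g(t)\chi_{g^{-1}}(t)=\chi_g(t/g(t))\qquad(t\in E^\times).
\end{equation}

\subsection{Companion matrices}

For a monic $P\in F[Z]$ of degree $n$, let $C_P$ be the matrix of $Z$ on
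$F[Z]/(P)$ in the basis $1,Z,\dots,Z^{n-1}$. Thus
$C_P\mathbf e_i=\mathbf e_{i+1}$ for $i<n$. For $y\in M_n(F)$ and $v\in F^n$,
put
\[
\omega(y,v)=\det(v,yv,\dots,y^{n-1}v).
\]
If $\omega(y,v)\ne0$, then $x=(v,yv,\dots,y^{n-1}v)$ satisfies
$x^{-1}yx=C_P$, where $P$ is the characteristic polynomial of $y$. Define $C_Q$
and $\omega_K$ in the same way over $K$, in degree $m$. Spaces of matrices and
of monic polynomials carry the product of the self-dual measures for $\psi$ or
$\psi_K$.

Fix a generator $\sigma$ of $\mathrm{Gal}(K/F)$. For a monic $Q\in K[Z]$ of
degree $m$, put
\[
NQ=\prod_{i=0}^{d-1}\sigma^iQ,\qquad
R(Q)=\prod_{0\le i<j<d}\mathrm{Res}(\sigma^iQ,\sigma^jQ),
\]
where $\mathrm{Res}$ is the resultant. Up to a fixed sign, $R(Q)$ is the
Vandermonde determinant of the roots of $NQ$ divided by those of the
$\sigma^iQ$. If $h\in H$ has characteristic polynomial $Q$ over $K$, then it
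has characteristic polynomial $NQ$ over $F$. In that case
\[
\Delta_{\mathrm{IV}}(h)=\Delta_{\mathrm{IV}}(h^{-1})
=|R(Q)|\,|NQ(0)|^{-(n-m)/2},
\]
where $|\cdot|$ extends the normalized absolute value of $F$.

\begin{lemma}\label{resultant}
\begin{enumerate}[(i)]
\item There is a constant $c_0\in K^\times$ such that
$\omega(h,v)=c_0R(Q)\,N_{K/F}\,\omega_K(h,v)$ whenever $NQ$ is separable.
\item Where $NQ$ is separable, the map $Q\mapsto P=NQ$ is a local isomorphism
and $dP=|R(Q)|\,dQ$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) A fixed change of basis over $K$ turns $(h,v)$ into
$(\bigoplus\sigma^ih,\bigoplus\sigma^iv)$. Diagonalize each block. For a
diagonal matrix, $\omega$ is the Vandermonde determinant times the product of
the coordinates of the vector. The formula follows.

(ii) The map from roots to coefficients has a Vandermonde determinant as its
Jacobian. By the chain rule, multiplication of the polynomials $\sigma^iQ$ has
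Jacobian $\pm R(Q)$. Passing from coordinates in an $F$-basis $(b_j)$ of $K$ to
conjugates contributes $\det(\sigma^ib_j)$ for each coefficient. The absolute
value of this determinant is the factor by which the self-dual measure on $K$
differs from the coordinate measure.
\end{proof}

For a regular semisimple $y\in G$ that is conjugate into $H$, we may therefore
define
\[
\Dc(y)=\kappa(\omega(y,v))^{-1},
\]
independently of the cyclic vector $v$. It satisfies
$\Dc(x^{-1}yx)=\kappa(x)\Dc(y)$, and it equals $1$ on companion matrices. Up to
a fixed sign, $R(Q)^2$ is the norm of
$\prod_{j\ne0}\mathrm{Res}(Q,\sigma^jQ)$. So $\Dc^2$ is constant on $H$. Hence
the Henniart--Herb factor $\Delta^2(h)=\kappa(c_0R(Q))$ is a constant multiple
of $\Dc(h)$.

\section{Automorphic induction}\label{AI}

The proof of Theorem \ref{A} rests on five standard results.

\begin{enumerate}[({A}1)]
\item \emph{Characters} \cite{HC,Le}. The distributions $\Theta_\rho$ and
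$\Theta^\kappa_\pi$ are locally integrable functions, locally constant on the
regular semisimple set. Directly from the definition,
$\Theta^\kappa_\pi(x^{-1}yx)=\kappa(x)\Theta^\kappa_\pi(y)$.

\item \emph{The identity up to a constant} \cite{HH,HL10,HL11}. On regular
semisimple $y\in G$, the function $\Theta^\kappa_\pi(y)$ is a constant multiple
of $\sum_h\kappa(x)\Delta^2(h)\Delta_{\mathrm{IV}}(h)^{-1}\Theta_\rho(h)$.
Here $h=xyx^{-1}$ runs over the $H$-classes inside the $G$-class of $y$. By the
previous paragraph, this says that for some constant $c$,
\begin{equation}\label{HHid}
\Theta^\kappa_\pi(y)=c\,\Dc(y)\sum_h\Delta_{\mathrm{IV}}(h)^{-1}\Theta_\rho(h),
\end{equation}
the right side being zero when there is no such $h$.

\item \emph{The functional equation} \cite{GJ}. Let $\pi$ be any irreducible
supercuspidal representation of $G$, ramified if $n=1$. Then $L(s,\pi)=1$, and
$\epsilon(s,\pi,\psi)=\epsilon(\pi,\psi)A^{1/2-s}$ with
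$\epsilon(\pi,\psi)\neq0$ and $A=A(\pi,\psi)>0$. For
$\Phi\in C_c^\infty(M_n(F))$, put $\hat\Phi(y)=\int\Phi(x)\psi(\tr xy)\,dx$.
On matrix coefficients we have the identity of Laurent polynomials in $q^{-s}$
\[
\int_G\hat\Phi(y)\pi(y^{-1})|\det y|^{\frac{1-n}2-s}\,dy
=\epsilon(s,\pi,\psi)\int_G\Phi(x)\pi(x)|\det x|^{s-\frac{1+n}2}\,dx.
\]

\item \emph{Inductivity} \cite{He,HL11,Tate}. Automorphic induction corresponds
to induction of Weil group representations. Hence
$\epsilon(s,\pi,\psi)=\lambda^m\epsilon(s,\rho,\psi_K)$. Also
$\lambda^2=\kappa(-1)^{d(d-1)/2}$.

\item \emph{Supercuspidality.} A function in the Whittaker model of a
supercuspidal representation is determined by its restriction to $\GL_{n-1}(F)$
\cite{GK}. For regular $h$, we have $\Theta_\rho(h)=0$ unless all eigenvalues
of $h$ have the same absolute value \cite{De}.
\end{enumerate}

\section{Endoscopy}

Number $X$ as $\{1,\dots,n\}$, with the inclusion first, and call
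$\alpha=(i,k)$ positive when $i<k$. Let $\alpha^\vee(z)$ be the diagonal matrix
with $z$ in place $i$ and $z^{-1}$ in place $k$. The permutation of $X$ given
by $w$ has a standard lift $n(w)$, built from blocks
$\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$ along a reduced
word. Each inversion contributes one sign, so the non-zero entries are
\begin{equation}\label{tits}
n(w)_{i,w^{-1}i}=(-1)^{\#\{k<i\;:\;w^{-1}k>w^{-1}i\}}.
\end{equation}

\subsection{Admissible embeddings}

We recall the construction of \cite[2.4--2.6]{LS}. Fix a root $\beta$ in each
orbit of $W_F\times\{\pm1\}$. Let $W_\beta\subseteq W_{\pm\beta}$ be the
stabilizers of $\beta$ and $\{\pm\beta\}$, and choose representatives $w_j$ of
$W_{\pm\beta}\backslash W_F$. Call the roots $\alpha=w_j^{-1}\beta$
\emph{marked}. For these, put $w_\alpha=w_j$ and $w_{-\alpha}=vw_j$. Here $v$
is a fixed element of $W_{\pm\beta}-W_\beta$ if $\beta$ is symmetric, and $v=1$
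otherwise. For every root, define
\[
c_\alpha(w)=\chi_{w_\alpha\alpha}\bigl(w_\alpha\,w\,w_{w^{-1}\alpha}^{-1}\bigr).
\]
The admissible embedding sends $t\rtimes w$ to $t\,s(w)r(w)n(w)$, where
$r(w)=\prod_{\alpha\text{ marked}}\alpha^\vee(c_\alpha(w))$. The sign $s(w)$
is the product of $\alpha^\vee(-1)$ over the positive roots of two kinds:
\begin{itemize}
\item $w^{-1}\alpha<0$, with $\alpha$ and $w^{-1}\alpha$ both marked;
\item $w^{-1}\alpha>0$, with $\alpha$ unmarked and $w^{-1}\alpha$ marked.
\end{itemize}

\begin{prop}\label{embed}
For any $\chi$-data and any character $\xi$ of $E^\times$, the composition of
$\tilde\xi$ with the admissible embedding is
$\Ind_{E/F}\bigl(\xi\prod_{[g]}\chi_g|_{E^\times}\bigr)$. More precisely, the
embedding makes $W_E$ act on the first coordinate line by
$\prod_{[g]}\chi_g|_{E^\times}$. If $K\subseteq E$, the same holds for
${}^LT\to{}^LH\to{}^LG$, with the product restricted to those $g$ that fix $K$.
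\end{prop}

\begin{proof}
The coordinate lines are permuted transitively, so it suffices to find the
$(1,1)$ entry for $w\in W_E$. That of $n(w)$ is $1$.

We have $c_\alpha(w)c_{-\alpha}(w)=-1$ if exactly one of $\alpha$ and
$w^{-1}\alpha$ is marked, and the product is $1$ otherwise. This is clear in
the asymmetric case. In the symmetric case, let $\alpha=w_j^{-1}\beta$ and
write $w_jw=uw_{j'}$ with $u\in W_{\pm\beta}$. The product is $\chi_\beta$
evaluated at the transfer of $u$ to $W_\beta^{\mathrm{ab}}$. By the $\chi$-data
condition, it is $-1$ exactly when $u\notin W_\beta$.

Let $b$ be the number of unmarked roots $(1,k)$ for which $(1,w^{-1}k)$ is
marked. The first entry of $r(w)$ is then $(-1)^b\prod_{k\ne1}c_{(1,k)}(w)$.
The first entry of $s(w)$ is $(-1)^b$, since all roots $(1,k)$ are positive.

Now fix $\alpha=(1,g)$. For $k\in[g]$, choose $y_k\in W_E$ with $y_kk=g$. Then
$w_{(1,k)}=z_kw_\alpha y_k$ with $z_k\in W_\beta$. The $z_k$ cancel in the
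product over the orbit, leaving
\[
\prod_{k\in[g]}c_{(1,k)}(w)=\chi_g\Bigl(\prod_{k\in[g]}y_k\,w\,y_{w^{-1}k}^{-1}\Bigr).
\]
The argument on the right is the transfer of $w$ to $W_{E_g}^{\mathrm{ab}}$,
which corresponds to the inclusion $E^\times\subseteq E_g^\times$.

For $H$, only the roots $(i,k)$ with $i|_K=k|_K$ occur, and the block
permutation attached to $w\in W_E$ is trivial. The calculation is otherwise the
same.
\end{proof}

\subsection{The transfer factor}

The factor $\Delta_{\mathrm{I,II,III}}(\gamma)$ is the value at $y=\gamma$ of a
function $\Delta(\gamma,y)$ of the conjugates $y$ of $\gamma$ in $G$. This
function does not depend on the auxiliary choices. It satisfies
$\Delta(\gamma,x^{-1}yx)=\kappa(x)\Delta(\gamma,y)$, so that its product with
$\int\kappa(x)f(x^{-1}yx)\,dx$ depends only on the class of $y$ \cite{LS,KS}.

\begin{prop}\label{factor}
If $\gamma\in H$ is elliptic regular in $G$, then
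$\Delta_{\mathrm{I,II,III}}(\gamma)=\Dc(\gamma)$.
\end{prop}

\begin{proof}
Since $\Dc$ transforms in the same way, it is enough to show that
$\Delta(\gamma,C)=1$ for the companion matrix $C$ of $\gamma$. Take
$E=F[\gamma]$, with conjugates $\gamma_i=i(\gamma)$. Embed $T$ in $\GL_n$ by
$\gamma\mapsto C$, so that $\Delta_{\mathrm{III}_1}=1$. Use the $a$-data
$a_{ik}=\gamma_i-\gamma_k$.

The factor $\Delta_{\mathrm{II}}$ is the product of
$\chi_\alpha((\alpha(\gamma)-1)/a_\alpha)$ over the orbits of roots outside
$H$. For $\alpha=(g,1)$, this term is $\chi_\alpha(\gamma^{-1})=\chi_g(\gamma)$.
The factor $\Delta_{\mathrm{III}_2}$ is the character given by the quotient of
the two embeddings in Proposition \ref{embed}, namely
\begin{equation}\label{III2}
\Delta_{\mathrm{III}_2}=\prod_{[g],\ g|_K\ne1}\chi_g^{-1}|_{E^\times}.
\end{equation}
Hence $\Delta_{\mathrm{II}}\Delta_{\mathrm{III}_2}=1$.

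The factor $\Delta_{\mathrm I}$ is a pairing with the cocycle
$w\mapsto h\,x(w)n(w)\,w(h)^{-1}$. Here $h\in\mathrm{SL}_n$ satisfies
$h^{-1}Ch=\mathrm{diag}(\gamma_i)$, and
$x(w)=\prod_{\alpha>0,\,w^{-1}\alpha<0}\alpha^\vee(a_\alpha)$. Let
$\mathsf V=(\gamma_i^{j-1})$, and let $b=\mathrm{diag}(b_i)$ with
$b_i=\prod_{k<i}a_{ik}$. Since $\det\mathsf V=\det b$, we can take
$h^{-1}=b^{-1}\mathsf V$. By \eqref{tits} and $a_{ki}=-a_{ik}$,
\[
\bigl(x(w)n(w)\bigr)_{i,w^{-1}i}
=\frac{\prod_{w^{-1}k<w^{-1}i}a_{ik}}{\prod_{k<i}a_{ik}}
=\frac{w(b_{w^{-1}i})}{b_i}.
\]
Row $w^{-1}i$ of $w(\mathsf V)$ is row $i$ of $\mathsf V$. Therefore
$x(w)n(w)w(h^{-1})=h^{-1}$, and $\Delta_{\mathrm I}=1$.
\end{proof}

\section{Finite symplectic modules}\label{modules}

In this section and in section \ref{rect}, the extension $E/F$ is tame, with
ramification index $e$ and residue degree $f$, and $\xi$ is admissible. Let
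$K_0/F$ be the maximal unramified subextension, and let
$\mu_E\cong\kk_E^\times$ be the group of roots of unity of order prime to $p$.
Choose primes $\varpi$ of $E$ and $\varpi_F$ of $F$ with
$\varpi^e\in\mu_E\varpi_F$. Every $g(\varpi)/\varpi$ is then a root of unity of
order prime to $p$. So each $E_g/E$ is unramified, and $W_E$ acts on $X$ through
its Frobenius. We take $\psi$ trivial on $\fp_F$ and non-trivial on
$\mathfrak o_F$.

\subsection{Jumps and the standard module}

We quote the following facts on the Howe factorization \cite{Howe,Moy,BH2}. For
$j\ge0$, there is a least intermediate field $E_{(j)}$ such that
$\xi|_{U_E^{j+1}}$ factors through $N_{E/E_{(j)}}$. The extension $E/E_{(0)}$
is unramified. If $E_{(j-1)}\ne E_{(j)}$, then $j$ is called a \emph{jump}. In
that case there are $\zeta_j\in\mu_E$ and a character $\xi'$ of
$E_{(j)}^\times$ such that
\begin{equation}\label{generic}
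\xi(1+x)=\xi'\bigl(N_{E/E_{(j)}}(1+x)\bigr)\,\psi_E(\zeta_j\varpi^{-j}x)
\quad(x\in\fp_E^j),\qquad E_{(j-1)}=E_{(j)}[\zeta_j\varpi^{-j}].
\end{equation}
Over an intermediate base field $L$, the corresponding fields are $LE_{(j)}$.

Let $r_g$ be the least $j$ such that $g$ fixes $E_{(j)}$. Let $U_g$ be the
residue field of $E_g$, on which $t\in E^\times$ acts by $t/g(t)$. Put
$(V_g,W_g)=(U_g,0)$ if $r_g$ is even and positive, and $(V_g,W_g)=(0,U_g)$
otherwise. Then $V_{g^{-1}}$ is dual to $V_g$.

For an intermediate field $L$, let $\mathfrak B_L$ be the order in
$\mathrm{End}_L(E)$ preserving every $\fp_E^i$, and let $\bar{\mathfrak B}_L$
be its quotient by the radical. The construction of $\pi_\xi$ \cite{BK,BH1}
involves the symplectic $E^\times$-module
\[
V=J^1/H^1\cong\bigoplus_{j>0\text{ even}}
\bar{\mathfrak B}_{E_{(j)}}/\bar{\mathfrak B}_{E_{(j-1)}}.
\]

\begin{lemma}\label{roots}
$V\cong\bigoplus_{[g]}V_g$.
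\end{lemma}

\begin{proof}
The action factors through a finite group of order prime to $p$. So it suffices
to identify $\bar{\mathfrak B}_L$ with the sum of the $U_g$ over the orbits
fixing $L$, including $g=1$. Put $\mathrm{gr}\,E=\bigoplus_i\fp_E^i/\fp_E^{i+1}$.
Then $\bar{\mathfrak B}_L$ is the space of $\mathrm{gr}\,L$-linear endomorphisms
of $\mathrm{gr}\,E$ of degree $0$. It has dimension $[E:L]$ over $\kk_E$. The
$L$-embeddings $g$ induce distinct ring homomorphisms
$\mathrm{gr}\,E\to\mathrm{gr}\,E\otimes_{\kk_E}\bar\kk_E$. By Dedekind's lemma,
they form a basis of $\bar{\mathfrak B}_L\otimes_{\kk_E}\bar\kk_E$. Conjugation
by $t$ multiplies $g$ by $t/g(t)$, and Frobenius permutes this basis as it
permutes $X$. Now take Frobenius invariants.
\end{proof}

Suppose that $g$ is symmetric and $E_g/E_{\pm g}$ is ramified. Then $\tau$
fixes the roots of unity of order prime to $p$. So $g$ fixes $\mu_E$, and
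$(g(\varpi)/\varpi)^2=1$. Thus $e$ is even and $g$ is the $K_0$-automorphism
$\iota:\varpi\mapsto-\varpi$, written $\sigma^{e/2}$ in \cite{Tam}.

For any other symmetric $g$, the involution $\tau$ is non-trivial on $U_g$, and
$E^\times$ acts through the norm-one group $S_g=\{x\in U_g:x\tau(x)=1\}$. Let
$\eta_g:S_g\to\{\pm1\}$ be the character whose kernel is the group of squares.
Since $\tau^2=1$, the map $g$ is either the identity or the $q^{f/2}$-th power
on $\mu_E$. Accordingly,
\begin{equation}\label{mu}
\text{the image of $\mu_E$ in $S_g$ has order $1$ or $q^{f/2}+1\ge3$.}
\end{equation}

\subsection{The t-factors}

Let $\Gamma$ be $\mu_E$ or $\langle\varpi\rangle$, indicated by the subscripts
$\mu$ and $\varpi$. A symplectic $\mathbb F_p\Gamma$-module has a sign
$t^0_\Gamma$ and a character $t^1_\Gamma:\Gamma\to\{\pm1\}$
\cite[\S3]{BH3}. Both depend only on the underlying module and are
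multiplicative. They are determined by two rules.
\begin{itemize}
\item For a module $B\oplus B^\vee$, we have $t^0_\Gamma=1$, and $t^1_\Gamma$
is the sign of the permutation action on $B$.
\item A simple symplectic module is a field on which $\Gamma$ acts through a
subgroup of order $>2$ of the norm-one group. Here $t^0_\Gamma=-1$, and
$t^1_\Gamma$ is $1$ exactly on the elements acting as squares of the norm-one
group.
\end{itemize}
We put $t_\varpi=t^0_\varpi\cdot t^1_\varpi(\varpi)$, and write $V^\varpi$ for
the vectors fixed by $\varpi$.

For symmetric $g\ne\iota$, let $t(W_g)$ be the Gauss sum of an
$E^\times$-invariant non-degenerate quadratic form on $W_g$, divided by
$(\#W_g)^{1/2}$. For odd $p$, put
$\mathfrak n(\psi_E)=q^{-f/2}\sum_{x\in\kk_E}\psi_E(x^2)$, so that
$\mathfrak n(\psi_E)^2=\leg{-1}{\kk_E}$. The integer $r=r_\iota$ is a jump, and
it is odd by \eqref{generic}. Thus $W_\iota=\kk_E$. We give this module the
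form $(-1)^{(r-1)/2}2\zeta_rx^2$, so that
\begin{equation}\label{exc}
t(W_\iota)=\leg{(-1)^{(r-1)/2}\,2\zeta_r}{\kk_E}\mathfrak n(\psi_E).
\end{equation}

\begin{lemma}\label{tvalues}
Let $g\ne\iota$ be symmetric.
\begin{enumerate}[(i)]
\item We have $t^1_\mu(U_g)(\zeta)=\eta_g(\zeta/g(\zeta))$, and
$t^0_\mu(U_g)=-1$ exactly when $g$ does not fix $K_0$.
\item We have $t^0_\mu(U_g^\varpi)\,t_\varpi(U_g)=-\eta_g(\varpi/g(\varpi))$.
\item If $W_g\ne0$, then $t(W_g)=-1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\#U_g=q_0^2$. Suppose that the image of $\Gamma$ has order $>2$. The
subfield $\kk$ it generates is then not fixed by $\tau$. So $[U_g:\kk]$ is odd,
and so is $[S_g:S_g\cap\kk]$. The second rule gives $t^0_\Gamma=-1$, and shows
that $t^1_\Gamma$ is given by $\eta_g$. In view of \eqref{mu}, this proves (i).
It also proves (ii) unless $\varpi$ acts by $\pm1$.

If $\varpi$ acts by $1$, then $g$ moves $\mu_E$, and both sides of (ii) are
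$-1$. If $\varpi$ acts by $-1\neq1$, the first rule gives
$t_\varpi(U_g)=(-1)^{(q_0-1)/2}=-\eta_g(-1)$.

For (iii), the image of $E^\times$ in $S_g$ has order $b>2$, by \eqref{mu} and
because $g\ne\iota$. It acts freely on $U_g-\{0\}$, so the unnormalized Gauss
sum is $1$ modulo $b$. That sum is $\pm q_0$, as the dimension over
$\mathbb F_p$ is even. Since $q_0\equiv-1\pmod b$, the sign is negative.
\end{proof}

\subsection{Explicit values of rectifiers}\label{BHvalues}

Write $e=2^le'$ with $e'$ odd, and put $K_j=K_0[\varpi^{e/2^j}]$ for
$0\le j\le l$. Let $V_{L'/L}$ be the sum of the $V_g$ over the orbits that fix
$L$ but not $L'$. Bushnell and Henniart factor the rectifier into tame
characters, ${}_F\mu_\xi={}_{K_l}\mu_\xi\cdot\nu_l\cdots\nu_1\nu_0$, with the
following values. They are also collected in \cite[\S7.3]{Tam}.

\begin{enumerate}[(I)]
\item \cite[Theorem 4.4]{BH1}. The character ${}_{K_l}\mu_\xi$ is trivial on
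$\mu_E$, and its value at $\varpi$ is the Jacobi symbol $\leg{q^f}{e'}$.

\item \cite[3.1, 3.2, 6.6, 8.3, 8.4, 9.3]{BH2}. Let $1\le j\le l$, and put
$L=K_{j-1}$ and $h=[E:L]$. Let $i^+$ be the largest odd jump over $L$, and put
$d^+=[LE_{(i^+)}:L]$. Let $i_+$ be the least $i$ for which $[LE_{(i)}:L]$ is
odd. On $\mu_E$, the character $\nu_j$ has order $2$ if $j=l$ and is trivial
otherwise. Moreover $\nu_j(\varpi)=t_\varpi(V_{K_j/K_{j-1}})\,\epsilon_j$, where
\[
\epsilon_l=\leg{(-1)^{(i^+-1)/2}\,d^+\zeta_{i^+}}{\kk_E}
\mathfrak n(\psi_L)^{h/2d^+},\qquad
\epsilon_j=\leg{-1}{\kk_E}^{hi_+/4}\quad(j<l).
\]

\item \cite[5.2]{BH3}. We have $\nu_0|_{\mu_E}=t^1_\mu(V)$ and
$\nu_0(\varpi)=(-1)^{e(f-1)}\,t^0_\mu(V)\,t^0_\mu(V^\varpi)\,t_\varpi(V_{K_0/F})$.
\end{enumerate}

\section{Comparing character identities}\label{compare}

\subsection{The local constant as an integral of the character}

In this subsection, $\pi$ is any representation as in (A3), and $\kappa$ is any
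character with $\kappa\pi\cong\pi$. The trivial character is allowed.

For a large integer $\ell$, choose $t\in F^\times$ such that
$t^{-1}\fp_F^{2\ell}$ is the largest fractional ideal on which $\psi$ is
trivial. Let $Y$ be the companion matrix of $Z^n$, and put
\[
\mathfrak a=\{x\in M_n(F):x_{ij}\in t^{i-j}\fp_F^\ell\},\qquad
\mathcal K=1+\mathfrak a,\qquad
\theta(k)=\psi(\tr Yk)=\psi\Bigl(\sum_ik_{i,i+1}\Bigr).
\]
The group $\mathcal K$ is the conjugate of $1+M_n(\fp_F^\ell)$ by
$D=\mathrm{diag}(1,t,\dots,t^{n-1})$. The superdiagonal entries of
$\mathfrak a^2$ lie in $t^{-1}\fp_F^{2\ell}$, so $\theta$ is a character of
$\mathcal K$. Let $\Pi$ be the projection of $\pi$ onto its
$(\mathcal K,\theta)$-eigenspace.

\begin{lemma}\label{vector}
For all large $\ell$, we have $\tr(\Psi\Pi)=1$.
\end{lemma}

\begin{proof}
Write $\mathcal K=(\mathcal K\cap\mathcal U)\mathcal K^-$, where $\mathcal K^-$
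is the lower triangular part. It shrinks to $1$ as $\ell$ grows. Fix a
Whittaker function $W_0$ with $W_0(1)=1$. For large $\ell$ it agrees with
$\theta$ on $\mathcal K$, so $(\Pi W_0)(1)=1$.

Now let $W$ be an eigenvector with $W(1)=0$. We show by induction on $j<n$ that
$W$ vanishes on $\GL_j(F)$. Suppose that $W(h)\ne0$ with $h\in\GL_j(F)$. Take
$u\in\mathcal K\cap\mathcal U$ whose only off-diagonal entries are
$x_1,\dots,x_j$ in column $j+1$. Computing $W(hu)$ in two ways gives
$\psi(\sum_ih_{ji}x_i)=\psi(x_j)$. As $x_i$ is arbitrary in
$t^{i-j-1}\fp_F^\ell$, we get $h_{ji}-\delta_{ji}\in t^{j-i}\fp_F^\ell$. Thus
$h$ has the same $j$-th row as an element of $\mathcal K\cap\GL_j(F)$. It
follows that $h\in\mathcal U\,\GL_{j-1}(F)\,\mathcal K$, which contradicts the
induction hypothesis. By (A5), $W=0$.

So the eigenspace is a line, on which evaluation at $1$ is injective. For large
$\ell$, the character $\kappa$ is trivial on $\mathcal K$, and $\Psi$ preserves
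this line. It fixes the line pointwise because $(\Psi W)(1)=W(1)$.
\end{proof}

Let $B_\ell$ be the set of polynomials $Z^n+a_1Z^{n-1}+\dots+a_n$ with
$a_i\in t^{-i}\fp_F^\ell$. Any bounded set of monic polynomials lies in
$B_\ell$ for large $\ell$.

\begin{prop}\label{epsilon}
Put $A=A(\pi,\psi)$. For all large $\ell$,
\[
\epsilon(\pi,\psi)=A^{-n/2}\int_{P\in B_\ell,\ |P(0)|=A}
\Theta^\kappa_\pi(C_P^{-1})\,\psi(\tr C_P)\,dP,
\]
and the integral converges absolutely.
\end{prop}

\begin{proof}
Let $\Phi$ equal $\mathrm{vol}(\mathfrak a)^{-1}\theta^{-1}$ on $\mathcal K$
and $0$ elsewhere. The right side of (A3) is then $\epsilon(s,\pi,\psi)\Pi$.
The lattice dual to $\mathfrak a$ is $t^{-1}\mathfrak a$. So $\hat\Phi(y)$
equals $\psi(\tr y)$ on $Y+t^{-1}\mathfrak a$ and vanishes elsewhere. Comparing
the coefficients of $A^{1/2-s}$ gives
\[
\epsilon(\pi,\psi)\,\Pi=A^{-n/2}\int_{y\in Y+t^{-1}\mathfrak a,\ |\det y|=A}
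\psi(\tr y)\,\pi(y^{-1})\,dy.
\]
The domain is compact and open in $G$. Compose with $\Psi$ and take traces. By
Lemma \ref{vector} and (A1),
\begin{equation}\label{traced}
\epsilon(\pi,\psi)=A^{-n/2}\int_{y\in Y+t^{-1}\mathfrak a,\ |\det y|=A}
\psi(\tr y)\,\Theta^\kappa_\pi(y^{-1})\,dy.
\end{equation}

Write $y=t^{-1}DzD^{-1}$ with $z\in Y+M_n(\fp_F^\ell)$. Then
$\omega(y,\mathbf e_1)=\omega(z,\mathbf e_1)$ lies in
$1+\fp_F^\ell\subseteq\ker\kappa$. Hence
$\Theta^\kappa_\pi(y^{-1})=\Theta^\kappa_\pi(C_P^{-1})$, where $P$ is the
characteristic polynomial of $y$.

It remains to push $dy$ forward along $y\mapsto P$. Fix the first $n-1$ columns
of $z$. The non-leading coefficients of its characteristic polynomial are an
affine function of the last column. Modulo $\fp_F^\ell$, this is the function
for a companion matrix. So its linear part is in $\GL_n(\mathfrak o_F)$, and it
is a measure-preserving bijection of $(\fp_F^\ell)^n$. The push-forward is
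therefore a Haar measure on $B_\ell$. Self-duality gives
$\mathrm{vol}(\fp_F^\ell)=|t|^{1/2}$, whence
\[
\mathrm{vol}(B_\ell)=\prod_{i=1}^n|t|^{1/2-i}=|t|^{-n^2/2}
=\mathrm{vol}(t^{-1}\mathfrak a).
\]
So the push-forward is $dP$, and \eqref{traced} is the assertion.
\end{proof}

\subsection{Proof of Theorem \ref{A}}

We return to $K/F$, $\rho$ and $\pi$. Proposition \ref{epsilon} applies to
$\pi$ with $\kappa$, and to $\rho$ over $K$ with the trivial character. (If
$m=1$, then $\rho$ is ramified, since it is not Galois invariant.) By (A4), the
number $A$ is the same for both.

We have $\omega(C_P^{-1},\mathbf e_n)=(-1)^{n(n-1)/2}$, and
$\kappa(-1)^{n(n-1)/2}=\lambda^{2m}$ by (A4). Indeed, both sides are $1$ if $d$
is odd, and both are $\kappa(-1)^{n/2}$ if $d$ is even. For separable $P$ with
$|P(0)|=A$, the identity \eqref{HHid} therefore reads
\[
\Theta^\kappa_\pi(C_P^{-1})=c\,\lambda^{2m}A^{(n-m)/2}
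\sum_{NQ=P}|R(Q)|^{-1}\,\Theta_\rho(C_Q^{-1}).
\]
By (A5), the $Q$ with $|Q(0)|_K=A$ and $\Theta_\rho(C_Q^{-1})\ne0$ form a
bounded set. So the condition of lying in $B_\ell$ can be dropped from
Proposition \ref{epsilon}, for both $\rho$ and $\pi$. Inseparable polynomials
have measure zero, and $\psi(\tr C_{NQ})=\psi_K(\tr C_Q)$. The change of
variables in Lemma \ref{resultant}(ii) now gives
\[
\epsilon(\pi,\psi)=c\,\lambda^{2m}A^{-m/2}\int_{|Q(0)|_K=A}
\Theta_\rho(C_Q^{-1})\,\psi_K(\tr C_Q)\,dQ
=c\,\lambda^{2m}\,\epsilon(\rho,\psi_K).
\]
By (A4), $c=\lambda^{-m}$.

For elliptic $y=\gamma\in H$, the classes $h$ in \eqref{HHid} are those of the
$d$ Galois conjugates of $\gamma$. By Proposition \ref{factor}, the identity
\eqref{HHid} is then the one in Theorem \ref{A}. \qed

\section{Rectifiers and transfer factors}\label{rect}

\subsection{Main result}

\begin{thm}\label{main}
Let $\xi$ be an admissible character of $E^\times$ over $F$.
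\begin{enumerate}[(i)]
\item There are tamely ramified $\chi$-data $\chi_g=\chi_{g,\xi}$ with the
following values.
\begin{enumerate}[(a)]
\item For asymmetric $g$, the restriction of $\chi_g$ to $\mu_{E_g}$ is the
sign of the multiplication action on $V_g$. The value at $\varpi$ may be chosen
freely for one member of each pair $\{[g],[g^{-1}]\}$.
\item For symmetric $g$, the restriction of $\chi_g$ to $\mu_E$ is
$t^1_\mu(V_g)$ if $g\ne\iota$, and has order $2$ if $g=\iota$. In both cases
\[
\chi_g(\varpi)=t^0_\mu(V_g^\varpi)\,t_\varpi(V_g)\,t(W_g).
\]
\end{enumerate}
\item For any such $\chi$-data, ${}_F\mu_\xi=\prod_{[g]}\chi_g|_{E^\times}$.
\end{enumerate}
\end{thm}

\begin{rmk}
In \cite{Tam}, the form on $W_\iota$ is specified by reference to \cite{BH2},
whereas \eqref{exc} writes one out. No freedom is involved. Once the other
values are given, (ii) can hold for only one value of $t(W_\iota)$.
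\end{rmk}

\subsection{Construction of the $\chi$-data}

For asymmetric $g$ there is no condition to check. For symmetric $g\ne\iota$,
let $v$ be the normalized valuation of $E_g$, and define
\[
\chi_g(x)=\begin{cases}(-1)^{v(x)}&\text{if }V_g=0,\\
(-1)^{v(x)}\,\eta_g(x/\tau(x))&\text{if }V_g\ne0.\end{cases}
\]
This is a tame character. On $E_{\pm g}^\times$ it is the unramified quadratic
character, as required. It has the values in (b) by Lemma \ref{tvalues}.

For $g=\iota$, the conditions in (b) define a tame character of
$E_\iota^\times=E^\times$. It is quadratic on $\mu_E$. It is trivial at the
norm $-\varpi^2$, because $t(W_\iota)^2=\leg{-1}{\kk_E}$. So it has the
required restriction to $E_{\pm\iota}^\times$. This proves (i).

\subsection{The product formula}

Both sides of (ii) are tame, so we compare them on $\mu_E$ and at $\varpi$. By
\eqref{pair}, an asymmetric pair contributes the sign of the action of
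$E^\times$ on $V_g$. This is the factor $t^1$ of $V_g\oplus V_{g^{-1}}$, while
the factors $t^0$ of such a pair are $1$. On $\mu_E$, the product is therefore
$t^1_\mu(V)$, times the quadratic character if $e$ is even. This agrees with
section \ref{BHvalues}.

Split $X-\{1\}$ into three sets. The set $X_{\mathrm I}$ consists of the $g$
fixing $K_l$, the set $X_{\mathrm{II}}$ of those fixing $K_0$ but not $K_l$,
and $X_{\mathrm{III}}$ of the rest. Let $w_*$ be the product of $t(W_g)$ over
the symmetric orbits in $X_*$. Then
\[
\prod_{[g]}\chi_g(\varpi)=t^0_\mu(V^\varpi)\,t_\varpi(V)\,
w_{\mathrm I}\,w_{\mathrm{II}}\,w_{\mathrm{III}}.
\]
By section \ref{BHvalues}, it remains to prove that
\begin{equation}\label{three}
t_\varpi(V_{E/K_l})\,w_{\mathrm I}=\leg{q^f}{e'},\qquad
w_{\mathrm{II}}=\epsilon_1\cdots\epsilon_l,\qquad
t^0_\mu(V)\,w_{\mathrm{III}}=(-1)^{e(f-1)}.
\end{equation}

All three follow from one count. Let $S\subseteq X-\{1\}$ be a union of orbits,
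stable under $[g]\mapsto[g^{-1}]$. The asymmetric orbits come in pairs, and the
orbits are the cycles of Frobenius. Hence
\begin{equation}\label{count}
(-1)^{\#\{\text{symmetric orbits in }S\}}
=(-1)^{\#S}\,\mathrm{sgn}(\text{Frobenius on }S).
\end{equation}
The map $g\mapsto z=g(\varpi)/\varpi$ identifies the embeddings fixing $K_0$
with the group $\boldsymbol\mu_e$ of $e$-th roots of unity. Frobenius acts on
it by $z\mapsto z^{q^f}$. For $b\mid e$, let $s(b)$ be its sign on
$\boldsymbol\mu_b$. For odd $b$, Zolotarev's lemma gives $s(b)=\leg{q^f}{b}$.
For odd $p$, the sign $s(b)$ is also the quadratic character of the
discriminant $(-1)^{(b-1)(b-2)/2}b^b$ of $Z^b-1$. That is,
\begin{equation}\label{disc}
s(b)=\leg{(-1)^{(b-1)/2}\,b}{\kk_E}\ \ (b\text{ odd}),\qquad
s(b)=\leg{-1}{\kk_E}^{b/2-1}\ \ (b\text{ even}).
\end{equation}

\paragraph{Case (I).}
Here $X_{\mathrm I}=\boldsymbol\mu_{e'}-\{1\}$, and $\varpi$ acts on each $U_g$
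with odd order $>1$. So an asymmetric pair has $t_\varpi=1$. By Lemma
\ref{tvalues}, a symmetric orbit has $t_\varpi(V_g)t(W_g)=-1$. By
\eqref{count}, the product is $s(e')$, as required.

\paragraph{Case (II).}
We may assume that $e$ is even, so that $p$ is odd. The set $X_{\mathrm{II}}$
consists of the $z\in\boldsymbol\mu_e$ of even order, and $\iota$ is $z=-1$.
Put $r=r_\iota$. Each set $\{z:r_z\le j\}$ is a subgroup, so $r_z\ge r$ on
$X_{\mathrm{II}}$. A jump $j>r$ is even, because $\iota$ fixes
$\zeta_j\varpi^{-j}\in E_{(j-1)}$.

Write $\{z:r_z\le r\}=\boldsymbol\mu_M$, and let $M'$ be the odd part of $M$.
The $z\in X_{\mathrm{II}}$ with $W_z\ne0$ then form the set
$\boldsymbol\mu_M-\boldsymbol\mu_{M'}$. Removing $-1$ leaves a set of even
cardinality. Lemma \ref{tvalues}(iii) and \eqref{count} give
\[
w_{\mathrm{II}}=t(W_\iota)\,s(M')\,s(M).
\]

For $\epsilon_l$, we have $h=2e'$, $i^+=r$ and $d^+=e'/M'$. On $\kk_E$ we have
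$\psi_E(x)=\psi_L(2e'x)$. Using \eqref{exc} and \eqref{disc}, we get
\[
\epsilon_l=\leg{(-1)^{(r-1)/2}(e'/M')\,\zeta_r}{\kk_E}\leg{2e'}{\kk_E}
\mathfrak n(\psi_E)^{M'}=t(W_\iota)\,s(M').
\]
If $l\ge2$, then for $\epsilon_{l-1}$ we have $h=4e'$ and $i_+=r_z$ with $z$ of
order $4$. This jump is odd exactly when $4\mid M$, so $\epsilon_{l-1}=s(M)$.
If $l=1$, then $s(M)=1$. Each remaining $\epsilon_j$ is $1$, since $8\mid h$.

\paragraph{Case (III).}
By Lemma \ref{tvalues}, the product $t^0_\mu(V)w_{\mathrm{III}}$ has one factor
$-1$ for each symmetric orbit in $X_{\mathrm{III}}$. If $f$ is odd, there are
none. If $f$ is even, put $q_1=q^{f/2}$. These orbits lie in the set $S$ of the
$e$ embeddings that act on $\mu_E$ by the $q_1$-th power. With
$\zeta=\varpi^e/\varpi_F$, the map $g\mapsto g(\varpi)/\varpi$ identifies $S$
with $\{z:z^e=\zeta^{q_1-1}\}$. The map $z\mapsto z^{-q_1}$ permutes this set,
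and its square is Frobenius. So Frobenius is an even permutation, and
\eqref{count} gives $(-1)^e$.

\medskip
This proves \eqref{three}, and with it Theorem \ref{main}. \qed

\subsection{Rectifiers in the theory of endoscopy}

\begin{proof}[Proof of Theorem \ref{B}]
The first assertion is Theorem \ref{main}. The rectifier is tame and depends
only on $\xi|_{U^1_E}$, so the parameter of $\pi_\xi$ is
$\Ind_{E/F}({}_F\mu_\xi^{-1}\xi)$. Now apply Proposition \ref{embed} to
$\{\chi_{g,\xi}^{-1}\}$.
\end{proof}

\begin{cor}
For every intermediate field $K$ of $E/F$,
\[
{}_K\mu_\xi=\prod_{[g],\ g|_K=1}\chi_{g,\xi}|_{E^\times}.
\]
If $K/F$ is cyclic, then ${}_F\mu_\xi/{}_K\mu_\xi$ is the factor
$\Delta_{\mathrm{III}_2}$ formed with the $\chi$-data $\{\chi_{g,\xi}^{-1}\}$.
\end{cor}

\begin{proof}
Suppose that $g$ fixes $K$, and replace $(F,\psi)$ by $(K,\psi_K)$. This does
not change the symmetry of $g$, the module $U_g$, the integer $r_g$, or the
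value \eqref{exc}. So Theorem \ref{main} over $K$ gives the first assertion.
The second follows from \eqref{III2}.
\end{proof}

\end{document}
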